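\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dn{\mathbb D}
\def\rn{\mathbb R}
\def\cn{\mathbb C}
\def\hn{\mathbb H}
\def\kk{\mathfrak k}
\def\pp{\mathfrak p}
\def\SO{\mathbf{SO}}
\def\SU{\mathbf{SU}}
\def\Sp{\mathbf{Sp}}
\def\UU{\mathbf{U}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title[Harmonic morphisms by a quarter turn]{Harmonic morphisms from the Grassmannians\\ and their non-compact duals by a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Gudmundsson and Svensson on the existence of complex valued harmonic morphisms from the Grassmannians and their non-compact duals. Each point is fixed by an isometry which, in suitable coordinates, multiplies the relevant map by $i$. This alone forces both equations for a harmonic morphism, over the real, complex and quaternionic numbers and for both signs of the curvature.
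\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds of codimension two arise in whole families as the regular fibres of complex valued harmonic morphisms, see \cite{Bai-Eel}. Such a function must satisfy two equations at once, namely Laplace's equation and a non-linear condition of conformality, so non-constant examples cannot be expected on an arbitrary Riemannian manifold. The standard account of the subject is \cite{Bai-Woo}. For symmetric spaces, results such as those of \cite{Gud,Sve} in rank one suggested the following statement, recorded in \cite{Gud-Sve-1}.

\begin{conjecture}\label{conj}
An irreducible Riemannian symmetric space of dimension at least two carries a non-constant complex valued harmonic morphism around each of its points, and a globally defined one if it is of non-compact type.
\end{conjecture}

The main result of Gudmundsson and Svensson in \cite{Gud-Sve-1} is the next theorem. The notion of an orthogonal harmonic family is recalled in Definition \ref{defi:family}.

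\begin{theorem}\cite{Gud-Sve-1}\label{theo:main}
Each of the Riemannian symmetric spaces
$$\begin{array}{ll}
\SO_0(p,q)/\SO(p)\times\SO(q), & p\notin\{q,q\pm1\},\\[2pt]
\SU(p,q)/\mathbf S(\UU(p)\times\UU(q)), & \\[2pt]
\Sp(p,q)/\Sp(p)\times\Sp(q), & p\neq q,
\end{array}$$
carries a globally defined orthogonal harmonic family of non-constant complex valued harmonic morphisms. On the dual compact Grassmannians such families exist around every point.
\end{theorem}

The original proof lifts the problem to a space of matrices and verifies the two equations in coordinates, case by case. The compact quaternionic case is then reached by a duality principle. The shortest later proof known to us is that of \cite[Section 12]{Gud-Sve-3}. It uses the Iwasawa decomposition and a simple restricted root of multiplicity at least two, computes the dilation and the mean curvature of the fibres, and applies a theorem of Baird and Eells. The compact cases again need duality. That method is not confined to the Grassmannians, and Burstall \cite{Bur} completed the proof of Conjecture \ref{conj} by treating roots of multiplicity one. For the complex and quaternionic Grassmannians there is also an approach through eigenfamilies, see \cite{Gha-Gud}.

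In this paper we prove Theorem \ref{theo:main} by symmetry. The model is the function $\phi(z,t)=z$ on the hyperbolic upper half-space $\cn\times\rn^+$. A quarter turn about the vertical line through a point $x$ multiplies $\phi-\phi(x)$ by $i$. Hence the Laplacian of $\phi$ at $x$ equals $i$ times itself, the square of its gradient equals minus itself, and both vanish. On a Grassmannian, or its dual, we obtain the quarter turn from an isotropic subspace. Apart from this piece of linear algebra the proof uses only the chain rule. It needs no formula for the metric or the Laplacian, no root systems and no duality. It also recovers all the explicit families constructed on these spaces in \cite{Gud-Sve-1}.

The idea that an isometry fixing a point can force a curvature quantity to vanish there is an old one. The closest instance known to us is the minimality of helicoidal submanifolds, due to Choe and Hoppe \cite{Cho-Hop} and, in higher codimension, to Chu, see \cite[Theorem 3.1]{Bor-Cho-Hop}. There a reflection or a half turn suffices. A quarter turn yields conformality as well. Harmonic morphisms have been obtained before by pulling back holomorphic functions from a flag manifold, for example in \cite[Section 7]{Gud-Sve-2}. The existence statements of this paper are known, and our contribution is the proof.

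The proof of Theorem \ref{theo:main} is complete at the end of Section \ref{sect:real-quat}. Section \ref{sect:rest} is a supplement, showing that quarter turns also reach the values of $p$ and $q$ excluded above. All manifolds and maps are taken to be smooth.

\section{Harmonic Morphisms}

A map between Riemannian manifolds is a {\it harmonic morphism} if it pulls back local harmonic functions to harmonic functions. For complex valued functions $\phi,\psi$ on $(M,g)$ we write $\tau(\phi)$ for the Laplacian and
$$\kappa(\phi,\psi)=g(\operatorname{grad}\phi,\operatorname{grad}\psi),$$
where $g$ is extended to be complex bilinear.

\begin{definition}\cite{Gud-Sve-1}\label{defi:family}
A set of complex valued functions on $M$ is an {\it orthogonal harmonic family} if $\tau(\phi)=0$ and $\kappa(\phi,\psi)=0$ for any two, possibly equal, members $\phi,\psi$.
\end{definition}

If $\psi=(\psi_1,\dots,\psi_n)$ maps into $\cn^n$ and $F,H$ are holomorphic, then the chain rule gives
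\begin{equation}\label{equa:chain}
\begin{split}
\tau(F\circ\psi)&=\sum_k\partial_kF\ \tau(\psi_k)+\sum_{k,l}\partial_k\partial_lF\ \kappa(\psi_k,\psi_l),\\
\kappa(F\circ\psi,H\circ\psi)&=\sum_{k,l}\partial_kF\ \partial_lH\ \kappa(\psi_k,\psi_l).
\end{split}
\end{equation}
A real harmonic function on $\cn$ is locally the real part of a holomorphic one. So \eqref{equa:chain} shows that every member of an orthogonal harmonic family is a harmonic morphism.

The next result contains all the analysis needed for Theorem \ref{theo:main}.

\begin{lemma}\label{lemm:turn}
Let $\Psi:U\to Y$ be a map from an open subset of a Riemannian manifold $M$ to a complex manifold. Suppose that for each $x\in U$ there are an isometry $\sigma$ of $M$ fixing $x$ and holomorphic coordinates $\zeta$ around $\Psi(x)$ such that $\psi=\zeta\circ\Psi$ satisfies
$$\psi\circ\sigma=i\,\psi\quad\text{near }x.$$
Then for every open subset $Y'$ of $Y$ the functions $F\circ\Psi$, with $F:Y'\to\cn$ holomorphic, form an orthogonal harmonic family on $\Psi^{-1}(Y')$.
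\end{lemma}

\begin{proof}
The operators $\tau$ and $\kappa$ commute with isometries and $\sigma(x)=x$. At the point $x$ we therefore have
$$\tau(\psi_k)=\tau(\psi_k\circ\sigma)=i\,\tau(\psi_k),$$
$$\kappa(\psi_k,\psi_l)=\kappa(\psi_k\circ\sigma,\psi_l\circ\sigma)=-\kappa(\psi_k,\psi_l).$$
Thus both vanish at $x$, and so do the expressions in \eqref{equa:chain}.
\end{proof}

\section{The Model Spaces}

In this section we fix our notation for the Grassmannians and their duals. For the standard facts used here see \cite{Hel}. Let $\dn$ be $\rn$, $\cn$ or $\hn$, of real dimension $d$. Let $V=\dn^{p+q}$, with scalars acting on the right, carry the real symmetric form
$$(u,v)=\operatorname{Re}(u^*\eta\,v).$$
Here $\eta=I_{p+q}$ in the {\it compact case} and $\eta=\operatorname{diag}(-I_p,I_q)$ in the {\it non-compact case}. Note that $(u\lambda,v)=(u,v\bar\lambda)$ for $\lambda\in\dn$, so the orthogonal complement of a $\dn$-invariant subspace is $\dn$-invariant.

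Let $M$ be the manifold of $p$-dimensional $\dn$-subspaces $x$ of $V$, which in the non-compact case are required to be negative definite. With its standard metric, $M$ is a Grassmannian or its non-compact dual. The compact space $\SO(p+q)/\SO(p)\times\SO(q)$ is a Riemannian double cover of $M$, which is immaterial for local questions. In every case
\begin{enumerate}
\item[i.] the $\dn$-linear isometries of $V$ act on $M$ transitively and isometrically,
\item[ii.] for $x\in M$ the complement $x^\perp$ is positive definite.
\end{enumerate}
Interchanging $p$ and $q$ gives an isometric space, so we assume that $p\le q$.

We extend the form, the action of $\dn$ and all real linear maps complex linearly to $V^\cn=V\otimes_\rn\cn$. On $V^\cn$, multiplication by $i$ and conjugation refer to the second factor. We identify $\ell\in V^\cn$ with the real linear function $V\to\cn$ given by $v\mapsto(\ell,v)$. The form on $V^\cn$ is then the operator $\kappa$ of the flat space $V$.

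\begin{definition}
A complex subspace $L$ of $V^\cn$ is {\it admissible} if it is isotropic, i.e. $(L,L)=0$, and $\dn$-invariant.
\end{definition}

In terms of functions, invariance means that $v\mapsto\ell(v\lambda)$ belongs to $L$ for all $\ell\in L$ and $\lambda\in\dn$.

\section{The Construction}

In this section we show that an admissible subspace supplies the isometries required by Lemma \ref{lemm:turn}. By $G_r(L)$ we denote the complex Grassmannian of $r$-dimensional subspaces of $L$.

\begin{theorem}\label{theo:construction}
Let $L$ be admissible and $U$ be an open subset of $M$ on which
$$\Psi(x)=\{\ell\in L\ |\ \ell\text{ vanishes on }x\}$$
has constant dimension $r$. Then $\Psi:U\to G_r(L)$ pulls back the holomorphic functions on any open subset of $G_r(L)$ to an orthogonal harmonic family.
\end{theorem}

\begin{proof}
The map $\Psi$ is smooth, being the kernel of a bundle map of constant rank. Fix $x\in U$ and put $N=\Psi(x)=L\cap(x^\perp)^\cn$. This space is isotropic and $\dn$-invariant. As $x^\perp$ is positive definite, $(n,\bar n)>0$ for non-zero $n\in N$. Hence $N\cap\bar N=0$ and $N\oplus\bar N$ is non-degenerate, so that
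$$V^\cn=N\oplus\bar N\oplus R,\qquad R=(N\oplus\bar N)^\perp.$$
Define the quarter turn $\sigma$ by
$$\sigma=-i\ \text{ on }N,\qquad \sigma=i\ \text{ on }\bar N,\qquad \sigma=1\ \text{ on }R.$$
It preserves the form, because $N$ and $\bar N$ are isotropic, and it commutes with conjugation and with $\dn$. It is therefore a $\dn$-linear isometry of $V$, and it fixes $x$ since $x\subset R$.

As $L$ is isotropic we have $N\subset L\subset N^\perp=N\oplus R$, and thus
$$L=N\oplus N',\qquad N'=L\cap R.$$
In particular $\sigma$ preserves $L$, so $\Psi(\sigma y)=\sigma\Psi(y)$ for $y$ near $x$. The elements of $G_r(L)$ near $N$ are the graphs of the linear maps $\zeta:N\to N'$, and this defines holomorphic coordinates $\zeta$. Since $\sigma$ is $-i$ on $N$ and $1$ on $N'$, it takes the graph of $\zeta$ to the graph of $i\zeta$. Lemma \ref{lemm:turn} now gives the result.
\end{proof}

In the standard affine coordinates of $G_r(L)$ this reads as follows.

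\begin{proposition}\label{prop:affine}
Let the components of $a=(a_1,\dots,a_k)^t$ and $w=(w_1,\dots,w_r)^t$ together form a basis for an admissible space $L$. Let $U\subset M$ be an open set such that, for each $x\in U$, the functions $a_j|_x$ form a basis for $L|_x$. Then the entries of the matrix $\Phi(x)\in\cn^{r\times k}$, determined by
\begin{equation}\label{equa:Phi}
w=\Phi(x)\,a\quad\text{on }x,
\end{equation}
form an orthogonal harmonic family on $U$.
\end{proposition}

\begin{proof}
The components of $w-\Phi(x)a$ are a basis for $\Psi(x)$. So the entries of $\Phi(x)$ are affine coordinates of $\Psi(x)\in G_r(L)$ and Theorem \ref{theo:construction} applies.
\end{proof}

\section{The complex cases}

Let $\dn=\cn$ and $L$ be the space of complex linear functions on $V$, which is admissible. Take $a=(z_1,\dots,z_p)^t$ and $w=(z_{p+1},\dots,z_{p+q})^t$. If $x$ is spanned by the columns of $\binom{Z_0}{Z_1}$ and $\det Z_0\neq0$, then \eqref{equa:Phi} gives
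$$\Phi(x)=Z_1Z_0^{-1}.$$
The entries of $\Phi$ are non-constant and, by Proposition \ref{prop:affine}, form an orthogonal harmonic family. In the non-compact case they are globally defined, since $a$ does not vanish on any negative vector. These are the holomorphic families of \cite[Propositions 4.1 and 8.1]{Gud-Sve-1}.

\section{The real and quaternionic cases}\label{sect:real-quat}

In this section $\dn$ is $\rn$ or $\hn$, and we treat the compact and non-compact cases together. Write
$$v=(v_0,v_1,v_2)\in\dn^p\times\dn^p\times\dn^{q-p}$$
and let $[u]\in\rn^{dp}$ be the column of real coordinates of $u\in\dn^p$. Define $a:V\to\cn^{dp}$ by
$$a(v)=\begin{cases}[v_0]-[v_1]&\text{in the non-compact case,}\\ [v_0]+i\,[v_1]&\text{in the compact case.}\end{cases}$$
The components of $a$ span an admissible space. Indeed, $(a_j,a_l)$ equals $(-1+1)\delta_{jl}$ or $(1+i^2)\delta_{jl}$, respectively, and $a(v\lambda)$ is a fixed real matrix times $a(v)$.

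\begin{proposition}\label{prop:real-quat}
Let $w=(w_1,\dots,w_r)^t$ be a basis for a non-zero admissible space of functions of $v_2$. Let $U$ be the open set of those $x\in M$ on which $a_1,\dots,a_{dp}$ are linearly independent over $\cn$. Then $U$ contains $x_0=\dn^p\times0\times0$, and the entries of the matrix $\Phi$ in \eqref{equa:Phi} form an orthogonal harmonic family on $U$, none of them being constant near $x_0$. In the non-compact case $U=M$.
\end{proposition}

\begin{proof}
The components of $a$ are orthogonal to those of $w$, so together they span an admissible space. Since $\dim_\rn x=dp$, Proposition \ref{prop:affine} applies on $U$.

For a small $\dn$-linear map $T:\dn^p\to\dn^{q-p}$ put $x_T=\{(u,0,Tu)\ |\ u\in\dn^p\}$. On $x_T$ we have $a=[u]$, so $x_T\in U$ and $\Phi(x_T)$ is the matrix of $w\circ T$. Each of its entries is a non-zero linear function of $T$.

Finally, in the non-compact case let $v\in x$ satisfy $a(v)=0$. Then $v_0=v_1$ and $(v,v)=|v_2|^2\ge0$, so $v=0$. Hence $a:x\to\rn^{dp}$ is an isomorphism for every $x\in M$.
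\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By homogeneity, it is enough in the compact cases to work around one point. The complex spaces were treated in the previous section, so it only remains to choose $w$. If $\dn=\rn$ and $q-p\ge2$, write $v_2=(t_1,\dots,t_{q-p})$ and take
$$w_m=t_{2m-1}+i\,t_{2m},\qquad 1\le m\le(q-p)/2.$$
If $\dn=\hn$ and $q>p$, write $v_2=s+s'j$ with $s,s'\in\cn^{q-p}$ and take $w=(s,s')$. In both cases the $w_m$ are standard complex coordinates on a Euclidean space, so their span is isotropic. In the second case it is $\hn$-invariant, because
$$(s+s'j)(\alpha+\beta j)=(s\alpha-s'\bar\beta)+(s\beta+s'\bar\alpha)j.\qedhere$$
\end{proof}

\begin{remark}
Proposition \ref{prop:real-quat} contains all the real and quaternionic families of \cite{Gud-Sve-1}, whose numbering we use in this remark.

For $\dn=\rn$ we have $\Phi(x)=w(X)\,a(X)^{-1}$, where the columns of $X$ are a basis for $x$. With $w$ as above, up to the order of the coordinates, these are the maps of Propositions 5.2 and 9.2. In Propositions 5.3 and 9.3 the $w_m$ are linear combinations of the components of $W+B\bar W$, where $W$ is a column of complex coordinates and $B$ is skew-symmetric. They span an isotropic space because $B+B^t=0$.

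For $\dn=\hn$ write $v_0=z+z'j$ and $v_1=y+y'j$. The functions of Propositions 6.2 and 10.1 are, up to sign, coefficients in the expansion of $s|_x$ in terms of the components of
$$z-y,\quad z'-y',\quad \bar z\mp\bar y,\quad \bar z'\mp\bar y'.$$
With the upper sign, these span the same space as the non-compact $a$. With the lower sign, they span the same space as the compact $a$ composed with the isometry $v_1\mapsto iv_1$.
\end{remark}

\section{The remaining cases}\label{sect:rest}

In this section we remove the restrictions on $p$ and $q$. The existence statement is known from \cite{Gud-Sve-3,Bur}. The formula in the real case is the analogue of that in \cite[Theorem 4.1]{Gud-Sve-2}, see also \cite[Section 4.1]{Bur}.

Let $M$ be non-compact with $p,q\ge2$ and put $\ip uv=u^*\eta\,v$. Choose a two-dimensional $\dn$-subspace $E$ of $V$ on which this form vanishes, and a basis $e,f$ for $E$. If $\pi_x$ and $\pi_x^\perp$ are the orthogonal projections onto $x\in M$ and $x^\perp$, then
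$$h_x(u,v)=\ip{\pi_x^\perp u}{\pi_x^\perp v}=-\ip{\pi_xu}{\pi_xv}$$
is a positive definite Hermitian form on $E$. Every such form occurs for some $x$, since by Witt's theorem every automorphism of $E$ extends to an isometry of $V$.

\begin{proposition}\label{prop:rest}
For $\dn=\rn$ let $\Psi(x)$ be the root $z$ in the upper half-plane of the quadratic equation $h_x(f+ze,f+ze)=0$, with $h_x$ extended bilinearly. For $\dn=\hn$ let
$$\Psi(x)=h_x(e,e)^{-1}h_x(e,f)\in\hn=\cn\oplus\cn j.$$
Then the complex components of $\Psi$ form an orthogonal harmonic family of non-constant real analytic functions on $M$.
\end{proposition}

\begin{proof}
The components are real analytic, and non-constant because every positive definite form occurs as an $h_x$. Fix $x$ and let $\rho$ be an isometry of $(E,h_x)$. Define $\sigma$ by $\sigma\pi_xu=\pi_x\rho u$ and $\sigma\pi_x^\perp u=\pi_x^\perp\rho u$ for $u\in E$, and as the identity on the orthogonal complement of $\pi_xE\oplus\pi_x^\perp E$. This is a $\dn$-linear isometry of $V$ which preserves $x$ and extends $\rho$. Hence
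\begin{equation}\label{equa:h}
h_{\sigma y}(\rho u,\rho v)=h_y(u,v)\qquad(y\in M,\ u,v\in E).
\end{equation}

For $\dn=\rn$ regard $\Psi(y)$ as the $h_y$-isotropic line in $E^\cn$ spanned by $f+\Psi(y)e$, and let $n$ span $\Psi(x)$. Take $\rho$ to be the rotation with $\rho n=\exp(-i\pi/4)\,n$. As $\rho$ preserves orientation, \eqref{equa:h} gives $\Psi(\sigma y)=\rho\Psi(y)$. Moreover $\rho$ takes the line through $n+\zeta\bar n$ to the line through $n+i\zeta\bar n$.

For $\dn=\hn$ replace $f$ by $f-e\Psi(x)$. This changes $\Psi$ by a constant and makes $e,f$ orthogonal for $h_x$. Take $\rho e=ei$ and $\rho f=f$. Then \eqref{equa:h} gives $\Psi\circ\sigma=i\Psi$.

In both cases Lemma \ref{lemm:turn} applies.
\end{proof}

To pass to the compact duals we use the duality principle of \cite[Theorem 7.1]{Gud-Sve-1} in its local form. For completeness we include a condensed version of the proof given there. Let $G/K$ and $G^*/K$ be dual symmetric spaces, where $G$ and $G^*$ are real forms of $G^\cn$ with Lie algebras $\kk+\pp$ and $\kk+i\pp$. For $\phi$ real analytic near the base point of $G/K$, let $\phi^\cn$ be the holomorphic extension of $X\mapsto\phi(\exp(X)K)$ to a neighbourhood of $0$ in $\pp^\cn$, and put $\phi^*(\exp(iX)K)=\phi^\cn(iX)$. Note that $\phi^*$ is constant only if $\phi$ is.

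\begin{proposition}\cite{Gud-Sve-1}\label{prop:dual}
A finite set of such functions $\phi$ is an orthogonal harmonic family near the base point if and only if the set of the $\phi^*$ is.
\end{proposition}

\begin{proof}
For small $Z\in\pp^\cn$ and $Y\in\kk^\cn$ put $\hat\phi(\exp Z\exp Y)=\phi^\cn(Z)$. This function is holomorphic near the identity of $G^\cn$ and restricts to the lifts of $\phi$ and $\phi^*$. Let the left-invariant fields $X_k$ be an orthonormal basis for $\pp$. The curves $t\mapsto g\exp(tX_k)K$ are geodesics, and likewise for $iX_k$ in $G^*/K$. So the holomorphic functions
$$\sum_kX_k^2\hat\phi\quad\text{and}\quad\sum_k(X_k\hat\phi)(X_k\hat\psi)$$
restrict to the lifts of $\tau(\phi)$ and $\kappa(\phi,\psi)$ on $G$, and to those of $-\tau(\phi^*)$ and $-\kappa(\phi^*,\psi^*)$ on $G^*$. A holomorphic germ which vanishes on one real form vanishes identically.
\end{proof}

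Among the non-compact spaces of dimension at least two, Theorem \ref{theo:main} and Proposition \ref{prop:rest} leave out only $\rn H^2$ and $\hn H^1$. The first has a global holomorphic coordinate. The second is homothetic to $\rn H^4$, which is covered by Theorem \ref{theo:main}. Together with Proposition \ref{prop:dual}, this proves the statement of Conjecture \ref{conj} for all real, complex and quaternionic Grassmannians of dimension at least two and their non-compact duals.

\end{document}
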